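\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}
\newtheorem{rk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\operatorname{sg}}

\title{Free Knots of Arbitrarily Large Slice Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the slice genus of free knots is unbounded. For free knots with at most $n$ crossings it reaches $cn/(\log n)^2$, and it never exceeds $n/2$. The lower bound holds for all spanning surfaces, orientable or not, with no restriction on their cusps and triple points.
\end{abstract}

{\em Free knots}, or homotopy classes of Gauss words, are what remains of virtual knots when all information at the crossings is discarded. Turaev, who introduced them in \cite{Words}, conjectured that they are all trivial. This was disproved by Manturov \cite{Parity} and by Gibson \cite{Gibson}. Since then the main source of invariants of free knots has been {\em parity}, the division of crossings into even and odd ones.

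Like a classical knot, a free knot can be spanned by surfaces, and the least genus of such a surface is its {\em slice genus}. For curves on surfaces, Carter \cite{Carter} found the first non-slice examples, and Turaev \cite{Strings} bounded the slice genus from below by means of intersection numbers. A free knot does not lie on any particular surface, so these bounds do not apply to it. Manturov \cite{Cobordism} defined the slice genus of free knots and showed that it can be non-zero; see \cite{IM} for a combinatorial version of cobordism. Fedoseev and Manturov \cite{FM1,FM2} gave sliceness criteria for odd and iteratively odd free knots, and studied variants of the genus in which cusps or triple points are forbidden.

The obstructions of \cite{Cobordism,FM1,FM2} use an extension of parity to the double lines of the spanning surface. This extension always exists on a disc, but one handle may be enough to destroy it. As is pointed out in \cite{Cobordism}, the invariant constructed there obstructs cobordisms of positive genus only under additional constraints, and does not estimate the slice genus. The problem of finding such estimates has remained open. To our knowledge, it was not even known whether the slice genus of a free knot can exceed one.

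We prove the following.

\begin{thm}
\label{main}
There is a constant $c>0$ such that for every sufficiently large $n$ some free knot with at most $n$ crossings has only spanning surfaces of Euler genus at least $cn/(\log n)^2$, whether they are orientable or not.

In particular, the slice genus of free knots is unbounded. It takes every non-negative integer value, and its maximum over free knots with at most $n$ crossings lies between $cn/(2(\log n)^2)$ and $n/2$.
\end{thm}

Let us fix the terminology, following \cite{Cobordism,FM2}. A {\em diagram} is a finite union of circles with finitely many disjoint pairs of points on them, called {\em chords}. Gluing together the two ends of each chord gives a framed 4-graph, whose vertices are the {\em crossings}. We do not distinguish a chord from its crossing. A chord is {\em pure} if its ends lie on one circle, and {\em mixed} otherwise. Two pure chords are {\em linked} if they lie on the same circle and their ends alternate. A {\em split union} of one-circle diagrams is their union with no mixed chords.

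A one-circle diagram is written as a {\em Gauss word}, in which each letter occurs twice, and free knots are Gauss words modulo Reidemeister moves. A chord of a Gauss word is {\em even} or {\em odd} according to the number of letters between its two occurrences. Thus a chord is odd exactly when the positions of its ends have the same parity, and exactly when it is linked with an odd number of chords.

A crossing can be {\em smoothed} in two ways. For a pure chord one of them, the {\em splitting} smoothing, divides the circle into two circles, called the {\em halves} of the chord. The other one keeps a single circle.

\begin{dfn}
A {\em spanning surface} for a diagram $D$ is a compact surface $F$, bounded by the circles of $D$, together with a map of $F$ onto a 2-complex. On $\partial F$ the map glues the ends of the chords. It is in general position: over a neighbourhood of an interior point of the complex it looks like one, two or three coordinate planes in $\R^3$, or like the Whitney umbrella; over a neighbourhood of a boundary point it looks like one half-plane, or two transverse half-planes, in a half-space.
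\end{dfn}

The vertex of an umbrella is called a {\em cusp}. The double points form {\em double lines}, which we continue straight through the triple points. A double line is either closed or has two ends, and the ends of all double lines are precisely the cusps and the crossings of $D$. The preimage of the double lines is a system of curves $G\subset F$. These curves cross at the preimages of the triple points. Near the preimage of a cusp, $G$ is an arc which the map folds in two.

We allow $F$ to be disconnected or non-orientable, except that a spanning surface for a knot is assumed to be connected. If $F$ has $v$ components and $b$ boundary circles, its {\em Euler genus} is
$$\gamma(F)=2v-\chi(F)-b.$$
A connected surface has $\gamma=2g$ if it is orientable of genus $g$, and $\gamma=h$ if it has $h$ cross-caps. A connected surface with $\gamma=0$ is called {\em planar}. The {\em slice genus} $\sg(K)$ of a Gauss word $K$ is the least genus of an orientable spanning surface. The trace of a Reidemeister move is an annulus in general position, so $\sg(K)$ depends only on the free knot.

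\begin{rk}
Add arbitrary signs and arrows to the chords of a Gauss word. A cobordism from the resulting virtual knot to the unknot, made of Reidemeister moves, births, deaths and saddles, gives a spanning surface of the same genus for the word. So Theorem \ref{main} provides virtual knot diagrams whose slice genus stays large after any number of crossing changes and virtualisations.
\end{rk}

The proof of Theorem \ref{main} is based on counting cusps. Smoothing a crossing of the boundary creates a cusp. This cusp can be slid along its double line to the boundary without changing the surface, and there it yields an embedded arc along which the surface can be cut. We shall construct a knot in which many crossings can be smoothed at no cost in genus, while a surface of small genus has room for only a few such arcs. Parity will be used only on planar pieces, where it always exists.

\begin{dfn}
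A double line is {\em clean} if it joins a crossing of the boundary to a cusp and contains no triple points. The corresponding chord is also called {\em clean}. The preimage of a clean line is an embedded arc in $F$ which joins the ends of the chord and is disjoint from the rest of $G$. We call it a {\em clean arc}.
\end{dfn}

We begin with some elementary operations.

\begin{lm}
\label{ops}
Let $F$ be a spanning surface for $D$.
\begin{enumerate}
\item[\rm(a)] Each component $P$ of $F$ spans the diagram formed by $\partial P$ and the chords with both ends on $\partial P$. Two different components of $F$ are joined by an even number of chords.
\item[\rm(b)] Let $D_1$ be obtained by smoothing a chord $d$ of $D$. Then $D_1$ is spanned by $F$ with one band attached. This surface has one more cusp than $F$, and the clean chords other than $d$ remain clean. If $d$ is pure and the smoothing is splitting, the Euler genus does not change.
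\item[\rm(c)] Cutting $F$ along a clean arc gives a spanning surface for one of the two smoothings of $D$ at the corresponding chord.
\item[\rm(d)] Suppose that $F$ is connected, and cut it along the arcs of $s$ clean chords which are pure and pairwise unlinked. If the resulting surface $F'$ has $v$ components, then
$$s-(v-1)\le\gamma(F)-\gamma(F').$$
\end{enumerate}
\end{lm}

\begin{proof}
(a) For the first claim, forget all identifications which involve other components. For the second, note that a double line between two different components cannot end at a cusp. So such lines divide the chords joining these components into pairs.

(b) Perform a saddle between two non-opposite half-edges at $d$. This turns $d$ into a kink, which we remove by the first Reidemeister move. The result is a smoothing of $D$ at $d$, and both smoothings arise in this way. Attach the trace of these two moves to $F$. It adds one band and one cusp, and prolongs the other double lines without creating triple points. In the splitting case $\chi$ decreases by one and the number of boundary circles increases by one.

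(c) Remove a thin strip around the arc. It meets no other curve of $G$. Each side of the strip joins a half-edge at one end of the chord to a half-edge at the other end, which is a smoothing.

(d) Make the cuts one at a time. As the chords are pure and unlinked, each arc has both ends on one boundary circle when its turn comes. So each cut increases $\chi$ by one and does not decrease the number of boundary circles. A separating cut preserves $\gamma$, and a non-separating one decreases it by one or two. Exactly $s-(v-1)$ of the cuts are non-separating.
\end{proof}

The next lemma is the main tool. Moving a branch point along a double line is an old device, see for example \cite{Osserman,CS}. The local change at a triple point is the one which occurs in the smoothing of double lines in \cite{FM1}. What matters here is that, when we start from a cusp, the surface itself stays the same.

\begin{lm}
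\label{slide}
Let $F$ be a spanning surface for $D$. One can change the map in the interior of $F$, keeping the surface $F$ and all clean lines, so that every cusp lies on a clean line. If at most one cusp was not on a clean line, then the number of cusps is preserved, and $G$ is changed only by successive replacements inside discs in the interior of $F$.
\end{lm}

\begin{proof}
Take a cusp which is not on a clean line. Follow its double line to the first triple point or cusp, and call this segment $I$.

Suppose that $I$ ends at a cusp. Then its preimage is a closed curve disjoint from the rest of $G$. We simply stop identifying the points of this curve, and two cusps disappear. Neither of them was on a clean line.

Suppose that $I$ ends at a triple point. The preimage of a small regular neighbourhood of $I$ consists of two discs: the disc $U$ of the umbrella, and a disc $Z$ in the third sheet. Five double lines leave this neighbourhood. Denote by $0$ the continuation of $I$, and by $1,2,3,4$ the lines in which $Z$ meets the four half-sheets of $U$ around $I$, taken in cyclic order. Beyond the cusp these half-sheets are joined in two adjacent pairs, and we may assume that the pairs are $(1,2)$ and $(3,4)$. Then the curves of $G$ meet the boundaries of the discs in the cyclic orders
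$$\partial U:\ 1,\,0,\,3,\,4,\,0,\,2,\qquad\qquad \partial Z:\ 1,\,2,\,3,\,4.$$
Erase the curves inside $U$ and $Z$. In $U$ draw three disjoint arcs, joining $1$ to $2$, $3$ to $4$, and $0$ to $0$. In $Z$ draw two disjoint arcs, joining $1$ to $2$ and $3$ to $4$. Identify the two arcs from $1$ to $2$, identify the two arcs from $3$ to $4$, and fold the remaining arc at its midpoint. We obtain a new map of the same surface in general position. It has the same number of cusps and one triple point fewer.

Neither step affects the clean lines, and each step decreases the total number of cusps and triple points. So the process stops. If only one cusp is not on a clean line, steps of the first kind do not occur.
\end{proof}

\begin{exm}
\label{five}
The word $e\,y\,x_1\,y\,x_2\,e\,x_1\,\bar y\,x_2\,\bar y$ is not slice. Indeed, it has five chords, so a spanning disc has an odd number of cusps. After Lemma \ref{slide} some chord is therefore clean. Cutting along a clean arc separates the disc, so by Lemma \ref{ops}(a) a clean chord is even. The only even chord is $e$. Cutting along its arc we get two discs with no cusps. But each of them has exactly one pure chord, and the double line of this chord has nowhere to end.
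\end{exm}

We shall need many words which behave like the one in Example \ref{five} and which, in addition, cannot cancel one another on a planar surface. For this we recall the parity of double lines \cite{Cobordism,FM3}, with a proof in the form that we use.

We use the following fact several times. Let $P$ be a planar surface, and let $C\subset P$ be a graph which has even valence at all interior vertices and an even number of ends on each boundary circle. Then $P\setminus C$ has a {\em chessboard colouring}, that is, a function to $\Z_2$ which jumps exactly across $C$. To see this, cap off the boundary circles and join the ends of $C$ in pairs inside the caps. This gives a cycle modulo $2$ on the sphere.

Now let $P$ be a planar spanning surface with an even number of chord ends on each boundary circle. Orient $P$ and take a chessboard colouring of $P\setminus G$. A direction on a double line gives directions on both of its preimages. We call the line {\em even} if the colours on the left of the two preimages are different, and {\em odd} if they coincide. Both colours change when we reverse the direction or pass through a triple point, so this is well defined. It does not depend on the choice of the orientation or of the colouring.

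\begin{lm}
\label{par}
A double line ending at a cusp is even. A double line ending at a pure chord has the parity of the number of chord ends between the two ends of this chord. Among the three double lines at a triple point, the number of odd ones is $0$ or $2$.
\end{lm}

\begin{proof}
The two preimages of a line leave the preimage of a cusp in opposite directions. So their left sides are the two sides of one arc, and the colours differ.

At a pure chord, direct the line into the surface. Along the boundary circle, the left sides either both precede or both follow the ends of the chord. To get from one of them to the other we cross the chord ends lying in between, and one more. This proves the second claim.

At a triple point, identify the sheets with the planes $x_i=0$, $i\in\Z_3$. Let $\varepsilon_i\in\Z_2$ be the colour of the positive quadrant of the $i$-th plane, increased by $1$ if the orientation of $P$ disagrees with the coordinates $(x_{i+1},x_{i+2})$. The colours on the left of the positive $x_j$-axis are $\varepsilon_{j-1}$ and $\varepsilon_{j+1}+1$. So this axis is odd exactly when $\varepsilon_{j-1}\ne\varepsilon_{j+1}$, and the third claim follows.
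\end{proof}

For a Gauss word $W$, let $W'$ be the word obtained by deleting all odd chords, and put $W^{(0)}=W$, $W^{(j+1)}=(W^{(j)})'$. Suppose that a planar surface $P$ spans a split union of words $W_i$. By Lemma \ref{par}, forgetting the identifications along the odd lines leaves a map in general position. We obtain a spanning surface $P'$ for the split union of the $W_i'$, whose double lines are the even lines of $P$. Repeating this gives $P^{(j)}$.

The following invariant is a variation on the two types of odd chords from \cite{Cobordism} and on the iterated deletion of odd chords from \cite{MM}. Fix an integer $k\ge2$.

\begin{dfn}
Let $W$ be a Gauss word. The {\em type} of an end of an odd chord is the number, modulo $2$, of ends of even chords which precede the {\em other} end of this odd chord. For a chord $z$ which survives in $W^{(2)}$, let $\beta_W(z)\in\Z_2$ be the number of ends of type $0$ between the two ends of $z$ in $W$. The {\em label} of a chord $z$ which survives in $W^{(k+1)}$ is
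$$\bigl(\beta_{W^{(0)}}(z),\ \beta_{W^{(1)}}(z),\ \dots,\ \beta_{W^{(k-1)}}(z)\bigr)\in\Z_2^k .$$
The other chords have no label.
\end{dfn}

A chord $z$ of $W^{(2)}$ is even both in $W$ and in $W'$. So an even number of ends of odd chords lie between its ends, and counting the ends of type $1$ gives the same value of $\beta_W(z)$.

\begin{lm}
\label{labels}
If a split union of Gauss words has a planar spanning surface, then every non-zero element of $\Z_2^k$ is the label of an even number of its chords.
\end{lm}

\begin{proof}
First we check that a Gauss word has an even number of ends of each type. Let $i_1<\dots<i_{2h}$ be the positions of the ends of its even chords. Exchanging the two ends of every odd chord, we see that the number of ends of type $1$ is
$$\sum_{l=1}^h(i_{2l}-i_{2l-1}-1)\equiv \sum_{l=1}^{2h} i_l-h\equiv0\pmod 2,$$
because the two positions of an even chord have odd sum. Hence the number of ends of type $0$ is even as well.

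Let $P$ be the planar surface. Call a curve of $G$ even or odd according to its double line. For a preimage $x$ of a double point, let $\bar x$ be the other preimage. Let $q$ be a chessboard colouring for the system of even curves, and let $C$ be the closure of the set of points $x$ on odd curves with $q(\bar x)=0$.

We claim that $C$ has even valence at all interior vertices. There are no cusps on odd lines, so it suffices to consider a triple point with two odd lines. Denote its sheets by $X,Y,Z$, where $X\cap Y$ is the even line. No even curve passes through the triple point in $Z$. So in each of $X$ and $Y$ the odd curve either belongs to $C$ on both sides of the triple point or on neither side. Moreover, the answer is the same for $X$ and for $Y$, since it is given by the value of $q$ at the preimage of the triple point in $Z$. In $Z$ two odd curves cross. When $x$ moves along either of them, $\bar x$ crosses an even curve, so exactly one half of each curve belongs to $C$. This proves the claim.

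On each boundary circle the ends of $C$ are all the ends of one of the two types, so their number is even. Hence $P\setminus C$ has a chessboard colouring $\kappa$.

Consider the sum $\kappa(x)+\kappa(\bar x)$ along an even double line. It can change only at a triple point of the kind just considered. There $x$ and $\bar x$ move in $X$ and $Y$, so either both of them cross $C$ or neither does. Thus the sum is constant along the line. It equals $0$ near a cusp, and it equals $\beta_W(z)$ at a chord $z$ of $W^{(2)}$, where $W$ is one of our words.

Apply this to $P^{(0)},\dots,P^{(k-1)}$. Each double line of $P^{(k+1)}$ receives a vector in $\Z_2^k$. This vector is zero if the line ends at a cusp, and it is the label of any chord at which the line ends. Therefore the double lines divide the chords with a given non-zero label into pairs.
\end{proof}

There are exponentially many labels, and all of them are realised by short words.

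\begin{lm}
\label{words}
For every $t=(t_0,\dots,t_{k-1})\in\Z_2^k$ there is a Gauss word $Y_t$ with $6k+7$ chords which has exactly one labelled chord, and the label of this chord is $t$.
\end{lm}

\begin{proof}
Call a Gauss word {\em admissible} if it begins with an even chord $z$, has exactly six odd chords, and three of these six, called {\em special}, have their ends at even positions, at least two of the special chords being linked with $z$. The word
$$B=z\,u_1\,u_4\,u_2\,u_4\,z\,u_5\,u_1\,u_5\,u_2\,u_6\,u_3\,u_6\,u_3$$
is admissible, with special chords $u_1,u_2,u_3$, and $B'=zz$.

Given an admissible word $W$ and $\tau\in\Z_2$, we shall construct an admissible word $V$ with six more chords such that $V'=W$ and $\beta_V(z)=\tau$. Say that a letter is {\em inside} if it lies between the two letters $z$, and {\em outside} otherwise.

Choose one end of each odd chord of $W$, so that
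\begin{enumerate}
\item among the chosen ends of the special chords there are an inside end $y$ and an outside end $y'$;
\item the number of chosen inside ends is $\tau$ modulo $2$.
\end{enumerate}
This is possible. Indeed, take two special chords linked with $z$ and choose the ends of the other four odd chords arbitrarily. Each of the two chords has an end inside and an end outside. So we can arrange that exactly one, or exactly two, of the three chosen special ends are inside, as we wish.

Replace $y$ by $p\,y\,p'$ and $y'$ by $p\,y'\,p'$, where $p,p'$ are new letters. Replace each of the other four chosen ends $w$ by $a_w\,w\,a_w$, where $a_w$ is a new letter. Let $V$ be the resulting word.

The position of each chosen end changes parity, and the positions of the other old letters do not. So all old chords are even in $V$. The position of a new letter has the parity of the old position of the end which it flanks. Since $y$ and $y'$ were both at even positions, all six new chords are odd. Thus $V'=W$. The word $V$ is admissible: its special chords are $p$, $p'$ and the chord flanking the chosen end of the third special chord of $W$.

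Finally, consider the two new letters which flank a chosen inside end. The other ends of their chords flank a single old letter, so these two letters have different types. There are no other ends of odd chords inside. Hence $\beta_V(z)=\tau$.

Starting from $B$, apply this construction with $\tau=t_{k-1},\dots,t_0$ in turn. The resulting word $Y_t$ satisfies $Y_t^{(k)}=B$ and $Y_t^{(k+1)}=zz$, and the label of $z$ is $t$.
\end{proof}

We now construct the knot. Put
$$T=\{t\in\Z_2^k : t_{k-1}=1\},\qquad m=|T|=2^{k-1},\qquad r=6k+7 .$$
For $t\in T$ write $Y_t=y_1\dots y_{2r}$, and let $\bar y_1\dots\bar y_{2r}$ be a copy of this word in new letters. Following the pattern of Example \ref{five}, define
$$J_t=e_t\ y_1x_1\,y_2x_2\dots y_{2r}x_{2r}\ e_t\ x_1\bar y_1\,x_2\bar y_2\dots x_{2r}\bar y_{2r}.$$
We use disjoint alphabets for different $t$. The word $J_t$ has $N=4r+1=24k+29$ chords, and it has the following properties.
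\begin{enumerate}
\item The only even chord of $J_t$ is $e_t$. Indeed, the letters $x_i$ are at odd positions, and the letters $y_i,\bar y_i$ are at even positions.
\item Each half of $e_t$ carries an even number of chord ends, and its pure chords form a copy of $Y_t$.
\item No chord of $J_t$ has its label in $T$. Indeed, $J_t'=e_te_t$, so only $e_t$ is labelled, and all coordinates of its label except possibly the initial one are zero.
\end{enumerate}
Our knot is the concatenation, in any order,
$$K_k=\prod_{t\in T}d_t\,J_t\,d_t ,$$
where the $d_t$ are new letters. It has $m(N+1)$ chords. The chord $d_t$ is linked with no other chord, and the splitting smoothing at $d_t$ splits off the word $J_t$.

\begin{lm}
\label{nonplanar}
Consider a non-empty split union of words of the form $J_t$ or $Y_t$, $t\in T$, in which each index $t$ occurs at most once. It has no planar spanning surface.
\end{lm}

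\begin{proof}
If some $Y_s$ is present, then exactly one chord has the label $s$, and Lemma \ref{labels} applies.

So suppose that a planar surface $P$ spans a split union of words $J_t$. By Lemma \ref{slide} we may assume that all cusps lie on clean lines.

Suppose first that there is a clean chord. It is even by Lemma \ref{par}, so it is $e_s$ for some $s$. Its arc cuts $P$ into two planar surfaces, each containing one half of $e_s$. By Lemma \ref{ops}(a), either of them spans a split union of $Y_s$ and some words $J_t$ with $t\neq s$. This has already been excluded.

Suppose now that there are no clean chords, and hence no cusps. Choose a word $J_t$ on the boundary and perform the splitting smoothing at $e_t$. Lemma \ref{ops}(b) gives a planar surface $P^+\supset P$ with exactly one cusp. Each boundary circle of $P^+$ carries an even number of chord ends, so $P^+$ has a chessboard colouring, and this colouring restricts to one of $P$. Hence the double line of each remaining chord has the same parity in $P^+$ as in $P$.

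Apply Lemma \ref{slide} to $P^+$. The curves change only inside discs, so the colouring near the boundary can be kept, and the parities of the lines at the chords do not change. The cusp survives and now lies on a clean line. This line is even, so its chord is $e_s$ for some $s\ne t$. Cut along its arc. We get two planar surfaces, each containing one half of $e_s$, and at least one of them does not contain both halves of $e_t$. This one spans a split union of $Y_s$, possibly $Y_t$, and some words $J_u$ with $u\ne s,t$. Again, this has been excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be a connected spanning surface for $K_k$, and put $\gamma=\gamma(F)$. We shall prove that
\begin{equation}
\label{bound}
m\le(3N+4)\,\gamma .
\end{equation}

By Lemma \ref{slide} we may assume that all cusps lie on clean lines. If some chord $d_t$ is not clean, perform the splitting smoothing at $d_t$ by Lemma \ref{ops}(b), and apply Lemma \ref{slide} again. The surface stays connected and keeps its Euler genus. The number of cusps increases by one, and so does the number of clean chords. Repeat this until all remaining chords $d_t$ are clean.

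Let $b$ be the number of the remaining chords $d_t$. We have obtained a connected surface $F_1$ with $\gamma(F_1)=\gamma$ and with {\em at least $m-b$ clean chords}. It spans the split union of $m-b$ words $J_t$, which we call {\em detached}, and one more circle, which we call {\em outer}. The outer circle carries the remaining $b$ blocks $d_tJ_td_t$.

We bound the number of clean chords from above by cutting $F_1$ along three different families of clean arcs. In each case $F'$ denotes the result of cutting $F_1$, and $v$ is the number of its components.

\smallskip
{\em Claim 1: $b\le\gamma$.}

Cut along the arcs of the $b$ chords $d_t$. Each cut either splits off $J_t$ from the outer circle or leaves it there, reversed. So every component of $F'$ which does not contain the outer circle spans a split union of distinct words $J_t$. By Lemma \ref{nonplanar} it is not planar. Hence $v-1\le\gamma(F')$, and Lemma \ref{ops}(d) gives $b\le\gamma$.

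\smallskip
For the next two claims we cut along $s$ clean arcs, whose chords belong to $s$ different detached words. Let $H$ be the connected graph whose vertices are the components of $F'$ and whose edges are the $s$ cuts. If an edge of $H$ is not a loop, then the corresponding smoothing is splitting, and the two halves lie on the components at the two ends of the edge.

\smallskip
{\em Claim 2: at most $2\gamma$ detached words contain a clean odd chord.}

Choose one clean odd chord in each such word and cut along the arcs of these chords. The two halves of an odd chord are joined by an odd number of chords, and different detached words are not joined at all. So by Lemma \ref{ops}(a) any two distinct vertices of $H$ are joined by an even number of edges. As $H$ is connected, $v-1\le s/2$. Lemma \ref{ops}(d) now gives $s/2\le\gamma$.

\smallskip
{\em Claim 3: the chord $e_t$ is clean in at most $2\gamma$ detached words.}

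Cut along the arcs of all these chords. Let $\ell$ be the number of loops in $H$. Since $H$ is connected, Lemma \ref{ops}(d) gives
$$\ell\le s-(v-1)\le\gamma-\gamma(F').$$
Consider a component of $F'$ which carries no loop and does not contain the outer circle. For each $t$, its boundary contains either the whole word $J_t$, or one half of $e_t$, or nothing from $J_t$. By Lemmas \ref{ops}(a) and \ref{nonplanar} this component is not planar. Therefore
$$v-1\le\gamma(F')+\ell\le\gamma ,$$
and so $s\le\gamma+(v-1)\le2\gamma$.

\smallskip
The outer circle has $b(N+1)$ chords in all. By Claims 2 and 3, the detached words contain at most $2\gamma N+2\gamma$ clean chords. Thus
$$m-b\le b(N+1)+2\gamma(N+1),$$
and Claim 1 yields (\ref{bound}). In other words, $K_k$ has $n_k=2^{k-1}(24k+30)$ crossings, and each of its spanning surfaces satisfies
$$\gamma\ge\frac{2^{k-1}}{72k+91}.$$
Given $n\ge n_2$, take the largest $k$ with $n_k\le n$. Then $n<n_{k+1}<4n_k$ and $k\le\log_2n$, so
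$$\gamma\ge\frac{n}{4(24k+30)(72k+91)}\ge\frac{cn}{(\log n)^2}$$
for an absolute constant $c>0$. An orientable surface has genus $\gamma/2$, so we also get the lower bound for the slice genus.

It remains to prove the last statements of the theorem. Suppose that a Gauss word $K$ has two linked chords. Smooth both of them in the way which respects the orientation. The first smoothing splits the circle and the second one joins the halves again, so we get a Gauss word $K^*$ with two chords fewer. The two bands from Lemma \ref{ops}(b) form an orientable cobordism of genus one between $K$ and $K^*$. Hence $|\sg(K)-\sg(K^*)|\le1$. If $K$ has $n$ chords, then after at most $n/2$ such steps we reach a word with no linked chords, which is trivial by first Reidemeister moves. So $\sg(K)\le n/2$, and every integer between $0$ and $\sg(K)$ is the slice genus of one of the intermediate words. Since $\sg(K_k)\to\infty$, all non-negative integers occur.
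\end{proof}

\begin{rk}
Theorem \ref{main} determines the growth of the maximal slice genus up to a factor of order $(\log n)^2$. We have not decided whether this growth is linear. Both logarithms come from the length of the words $J_t$, which must carry $m$ different labels.
\end{rk}

\end{document}
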